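\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mb}{\mathbf}

\begin{document}

\title{Combating Arbitrarily Strong Interference for Over-the-Air Federated Learning: A Cube Law for Blind Nulling via RIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over-the-air federated learning (AirFL) sums gradients in the analog domain, so any interference enters the sum. A reconfigurable intelligent surface (RIS) with $N$ elements is known to attenuate interferers with unknown channels by a factor of order $N$, which leaves an error proportional to their power. In this paper, we determine how much interference a server with one radio frequency chain can withstand. Consider $M\ge2$ jammers of total power $P$ whose Rayleigh channels are unknown and constant over $T$ slots, and a passive RIS whose amplitudes and phases may change in every slot. For large $P$, we prove that $T=\Theta\big((M\log P)^3\big)$ slots are necessary and sufficient for aggregation against arbitrary adaptive jammers. Against stationary Gaussian jammers the threshold is $T=\Theta(M^3\log P)$. Well above these thresholds, two explicit schemes come within a factor $1+\epsilon$ of both the bandwidth and the mean square error (MSE) of interference-free aggregation. Well below them, the observations of the server are nearly independent of the gradients, whatever coding, feedback, and RIS control are used. The tolerable jamming power in decibels is therefore of order $T^{1/3}/M$ in the first case and $T/M^3$ in the second.
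\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{ederated} learning (FL) trains a model by repeatedly averaging gradients that are computed on many devices. On a wireless uplink, the parameter server (PS) can obtain this average by over-the-air computation (AirComp): all devices transmit at once and the channel performs the addition \cite{yang,zhu}. The cost of a round of AirComp-enabled FL (AirFL) then does not grow with the number of devices.

The channel also adds every unwanted signal. Known defenses transmit at full power \cite{bev}, place groups of devices on separate resources \cite{park}, or combine gradient pruning with spread spectrum \cite{breath}. None of these removes a jammer that covers the band and has a large power advantage. A receiver with many radio frequency (RF) chains can remove it by spatial filtering. Marti and Studer \cite{mash} showed that a secret shared with the transmitters lets such a receiver find the subspace of any jammer. This requires more RF chains than jammers.

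A reconfigurable intelligent surface (RIS) provides spatial degrees of freedom with a single RF chain. Shi \emph{et al.} \cite{shi}, whose work is our starting point, align an $N$-element RIS with the devices once per round, using no knowledge of the interferers. Their gradient estimate is unbiased, and its interference error is proportional to $P/N$, where $P$ is the interference power. Every further $10$~dB of interference thus calls for ten times as many elements. A large RIS also has configurations that cancel the interferers exactly. The difficulty is to find one from a single scalar observation per slot.

Searching for a null from output power alone is a classical problem in adaptive arrays \cite{widrow,cantoni}, and pulsed interference has long been known to disturb adaptation \cite{compton}. The problem has reappeared in cognitive radio \cite{noam}, analog millimeter-wave receivers \cite{zhang}, and, most recently, RIS-aided links \cite{ma,wang1,wang2}. These works design and study particular search procedures. To our knowledge, there is neither a guarantee against jammers that adapt to the search nor a lower bound that identifies how long the best search must take. We provide both, and they match. Our contributions are as follows.

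\begin{itemize}
\item We give a rule that learns a null from power measurements without changing the channels of the devices. Its guarantee holds for any sequence of interference signals and depends on their power only logarithmically (Theorem~\ref{th:null}).

\item We build two aggregation schemes on this rule. For a gradient with $D$ entries they use $\lceil(1+\epsilon)D\rceil$ slots. Their mean square error (MSE) is at most $1+\epsilon$ times the interference-free value, plus a term that for large $P$ is $\mathcal{O}((M\log P)^3/D)$ against $M$ arbitrary jammers and $\mathcal{O}(M^3\log P/D)$ against $M$ Gaussian jammers (Theorem~\ref{th:mse}).

\item We prove a converse for all schemes. With $o((M\log P)^3)$ slots, or $o(M^3\log P)$ slots in the Gaussian case, not even one bit reaches the PS (Theorem~\ref{th:conv}). The jammers that enforce this are memoryless and know nothing about the channels or the scheme.

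\item Together, these results determine the tolerable jamming power in decibels up to absolute constant factors (Corollary~\ref{cor:margin}).
\end{itemize}

Our learning rule belongs to the family of Gaussian exponential-weights methods used by Lattimore and Gy\"orgy for convex bandits \cite{lg}, which are close to natural evolution strategies \cite{nes}. We apply it to a bounded nonconvex loss, and an exact identity takes the place of convexity. The converse is closest to the bandit lower bound of Rajaraman and Han \cite{rh}. They let a hidden Gaussian matrix mask a second parameter, track a partial trace of its posterior Fisher information, and obtain anti-concentration from a Sobolev inequality. We combine such an information matrix with Hardy's inequality and a log-determinant potential. The resulting bound is scale-free, so it applies at all of the $\log P$ scales through which a null must be deepened.

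Sections II and III set out the model and the objectives. Section IV develops the schemes, Section V analyzes them and gives the converse, and Section VI concludes.

Vectors and matrices are written in boldface, and $(\cdot)^T$ and $(\cdot)^H$ denote the transpose and the conjugate transpose. The Euclidean, maximum, and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_\infty$, and $\|\cdot\|_F$. A vector or matrix is \emph{standard Gaussian} if its entries are independent $\CN(0,1)$ variables. Total variation distance is denoted by $\mathrm{TV}$, and logarithms are natural. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

\section{System Model}
The system consists of a single-antenna PS, $K$ devices, $M$ jammers, and an RIS with $N$ elements.

\subsection{Learning Model}
The goal is to minimize $F=\frac1K\sum_kF_k$, where $F_k$ is the loss of device $k$. In each round, device $k$ computes a stochastic gradient of $F_k$. We pack two real coordinates into each complex entry and assume that the gradient is scaled so that $\mb g_k\in\mathbb{C}^D$ and $\|\mb g_k\|_\infty\le1$. The PS forms an estimate $\hat{\mb g}$ of $\mb g=\frac1K\sum_k\mb g_k$ and takes a gradient step.

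\subsection{Communication Model}
A round occupies a block of $T$ slots in which the channels are constant. As in \cite{shi}, direct links are blocked and fading is Rayleigh. The RIS--PS channel $\mb h_p\in\mathbb{C}^N$, the device--RIS channel $\mb H\in\mathbb{C}^{K\times N}$, and the jammer--RIS channel $\mb J\in\mathbb{C}^{M\times N}$ are independent and standard Gaussian. Let $\bm\Phi$ be the diagonal matrix formed from the conjugate of $\mb h_p$. In slot $t$ the PS receives
\begin{align}\label{eq:y}
y_t=(\mb s_t^T\mb H+\mb j_t^T\mb J)\,\bm\Phi\bm\theta_t+n_t,\qquad n_t\sim\CN(0,1).
\end{align}
Here $\bm\theta_t$ is the reflection vector, with $\|\bm\theta_t\|_\infty\le1$. Path losses are absorbed in the device symbols $\mb s_t$ and the jamming symbols $\mb j_t$, and device $k$ obeys $|s_{t,k}|\le\alpha_k$ for a given $\alpha_k>0$.

The PS knows $\mb h_p$ and $\mb H$, but not $\mb J$. It shares a random key with the devices. A \emph{scheme} chooses $\bm\theta_t$ from this information, private randomness, and $y_1,\dots,y_{t-1}$. The converse allows $\mb s_t$ to depend on the same information and on all gradients. Our schemes need neither feedback nor channel knowledge at the devices. Unlike in \cite{shi}, the RIS may attenuate and may change within a round; see Remark~\ref{rem:phase}.

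We consider two classes of jammers with power $P\ge1$.
\begin{itemize}
\item \emph{Arbitrary jammers} choose any $\mb j_t$ with $\|\mb j_t\|^2\le P$. They may cooperate, and may know the scheme, all channels, all gradients, and everything that happened before slot $t$. They do not see the key bits, private randomness, or noise of the current and later slots.
\item \emph{Gaussian jammers} send independent symbols $\mb j_t\sim\CN(\mb 0,\bm\Sigma)$, where $\tr\bm\Sigma\le P$ and $\bm\Sigma$ is unknown to the PS.
\end{itemize}

\section{Design of Performance Objectives}
We measure the error per entry, $\mathrm{MSE}=\frac1D\E\|\hat{\mb g}-\mb g\|^2$. The estimate $\hat{\mb g}=\mb 0$ has $\mathrm{MSE}\le1$, so a value near $1$ means that the round is useless. We have two objectives.

\textbf{1) Interference-free accuracy}: Let $\gamma$ be the largest number for which some $\bm\theta_0$ satisfies
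\begin{align}\label{eq:base}
\|\bm\theta_0\|_\infty\le1,\qquad \alpha_k(\mb H\bm\Phi\bm\theta_0)_k=\gamma/K\quad\text{for all }k.
\end{align}
Finding $\gamma$ and $\bm\theta_0$ is a convex problem. Without jammers, sending $s_{t,k}=\alpha_kg_{k,i}$ gives $y_t/\gamma=g_i+n_t/\gamma$. This takes $D$ slots and has MSE $\sigma_0^2$, where $\sigma_0=1/\gamma$. We want to approach both figures in the presence of jammers.

\textbf{2) Maximum jamming margin}: Take $D=\lfloor T/2\rfloor$. The \emph{jamming margin} of a class is the supremum of those $P$ for which some scheme has $\mathrm{MSE}\le1/2$, averaged over the channels, for all gradients and all jammers in the class. We denote it by $P^\star_{\rm A}$ for arbitrary jammers and $P^\star_{\rm G}$ for Gaussian jammers.

\section{RIS-Empowered Blind Nulling for AirFL}
We first reduce the search to $\mathcal{O}(M)$ variables, then give the learning rule, and finally combine it with gradient transmission. Fix $\epsilon\in(0,1]$ and put
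\begin{align}\label{eq:par}
a=\frac\epsilon8,\qquad d=\left\lceil\frac{2\cdot10^5M}{\epsilon^3}\right\rceil,\qquad
\bar\sigma^2=\frac{81\sum_k\alpha_k^{-2}}{K^2N^2},\qquad L=\log(NTP).
\end{align}

\subsection{Existence of a Null}
As in the generalized sidelobe canceller \cite{gj}, we perturb $\bm\theta_0$ only in directions that do not affect the devices.

\begin{proposition}\label{pr:null}
Let $N\ge8Kd$. There is an event $\mathcal E$, determined by the channels and of probability at least $1-e^{-M/\epsilon}$, on which the following hold.
\begin{enumerate}
\item $\sigma_0\le\bar\sigma$.
\item From $\mb h_p$ and $\mb H$, the PS can construct $\mb U\in\mathbb{C}^{N\times d}$ with $\mb H\bm\Phi\mb U=\mb 0$ and $\|\mb U\mb z\|_\infty\le\|\mb z\|_\infty$ for all $\mb z$.
\item Let $\bm\theta(\mb z)=(1-a)\bm\theta_0+a\mb U\mb z$. Some $\mb z^\star$ with $\|\mb z^\star\|_\infty\le1/2$ satisfies $\mb J\bm\Phi\bm\theta(\mb z^\star)=\mb 0$. Moreover, $\|\mb J\bm\Phi\mb U\|_F\le N$.
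\end{enumerate}
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{app:prop}.\end{IEEEproof}

The bound $\bar\sigma^2$ has the same order as the noise term of the better scheme in \cite{shi}.

\subsection{Learning the Null from Power Measurements}
The PS maintains a Gaussian density $p=\CN(\bm\mu,\bm\Lambda^{-1})$ on $\mathbb{C}^d$, initially $\CN(\mb 0,\mb I)$. An \emph{update} with step size $\eta\in(0,1/2]$ and sensitivity $\tau\in[0,1]$ has three parts.
\begin{enumerate}
\item \emph{Probing}: Draw $\bm\xi\sim\CN(\mb 0,\mb I)$, set $\mb z=\bm\mu+\bm\Lambda^{-1/2}\bm\xi$, and observe
\begin{align}\label{eq:probe}
Y=\mb v^H(\mb z-\mb z^\star)+\nu,\qquad \nu\sim\CN(0,\omega^2),
\end{align}
where $\mb v$ is unknown. Compute the loss $\ell=1-e^{-\tau|Y|^2}$.
\item \emph{Reweighting}: Let $p'=\CN(\bm\mu',(\bm\Lambda')^{-1})$, where
\begin{align}\label{eq:upd}
\bm\Lambda'=\bm\Lambda+\eta\ell\,\bm\Lambda^{1/2}(\bm\xi\bm\xi^H-\mb I)\bm\Lambda^{1/2},\qquad
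\bm\mu'=\bm\mu-\eta\ell\,(\bm\Lambda')^{-1}\bm\Lambda^{1/2}\bm\xi .
\end{align}
\item \emph{Projection}: The new density is the Gaussian $p^+(\mb z)=p'(\mb z)e^{-\sum_i\lambda_i|z_i|^2}/Z(\bm\lambda)$. Here $Z$ is the normalizing constant, and $\bm\lambda\in[0,\infty)^d$ maximizes the concave function $-\log Z(\bm\lambda)-\sum_i\lambda_i$.
\end{enumerate}

\begin{theorem}\label{th:null}
Let $\|\mb z^\star\|_\infty\le1/2$ and $\omega\le1$. Run $T$ updates, where $(\mb v_t,\tau_t)$ may depend arbitrarily on the past, $\bm\xi_t$ and $\nu_t$ are then drawn independently, and $\E\|\mb v_t\|^2\le V$. The density $p_t$ before update $t$ satisfies $\int|z_i|^2p_t(\mb z)\,{\rm d}\mb z\le1$ for all $i$. The residual interference power $W_t=\int|\mb v_t^H(\mb z-\mb z^\star)|^2p_t(\mb z)\,{\rm d}\mb z$ satisfies
\begin{align}\label{eq:regret}
\sum_{t=1}^T\E\big[\tau_tW_te^{-2\tau_tW_t}\big]\le\frac{Cd\log(2+TV)}{\eta}+C\eta d^2\sum_{t=1}^T\E\min\big\{1,\tau_t^2(W_t^2+\omega^4)\big\}.
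\end{align}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:null}.\end{IEEEproof}

Under strong interference, an update makes progress when $\tau_t$ is of order $1/W_t$. The two schemes below differ in how they find this scale.

\subsection{Proposed Robust Aggregation Schemes}
Let $T=\lceil(1+\epsilon)D\rceil$, $\gamma'=(1-a)\gamma$, and $r=1+\sqrt{3\log T}$. The key marks each slot independently as a \emph{probe slot} with probability $\rho=\epsilon/4$, and otherwise as a \emph{data slot}. Hiding the training from the jammers in this way follows the idea of \cite{mash}.

In the $i$-th data slot, $i\le D$, the RIS uses $\bm\theta(\bm\mu)$ and device $k$ sends $\alpha_kg_{k,i}$. The estimate $\hat g_i$ is the projection of $y_t/\gamma'$ onto the unit disc. Entries that are never sent are estimated by zero.

In a probe slot the devices are silent. The PS draws $\mb z$ from $p$, sets the RIS to $\bm\theta(\mb z)/r$, and computes $Y=ry_t/\gamma'$. If $\|\mb z\|_\infty>r$, or if $\mb U$ could not be constructed, the PS aborts and outputs $\mb 0$. All reflection coefficients that are used thus lie in the unit disc. Let $c_0$ be a sufficiently small absolute constant.

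\subsubsection{Scheme I, for arbitrary jammers}
Every probe triggers an update with $\eta=c_0\epsilon^2/(d^2L)$. The PS cannot predict $W_t$, so it draws $\log\tau$ afresh and uniformly from $[-\log\bar P,0]$, where $\bar P=N^3P$.

\subsubsection{Scheme II, for Gaussian jammers}
Probes are taken in pairs, drawn independently from the same density. The first only supplies a reference value $Y'$. The second triggers an update with $\tau=1/(1+|Y'|^2)$ and $\eta=c_0\epsilon^2/d^2$.

\section{Performance Analysis}

\subsection{MSE Analysis}
\begin{theorem}\label{th:mse}
Let $N\ge8Kd$ and $\bar\sigma\log T\le1$. For every channel realization in $\mathcal E$ and all gradients, Scheme I against any arbitrary jammers and Scheme II against any Gaussian jammers achieve, respectively,
\begin{align}
\mathrm{MSE}_{\rm I}&\le(1+\epsilon)\sigma_0^2+C\epsilon^{-12}\,\frac{(ML)^3}{D},\label{eq:mse1}\\
\mathrm{MSE}_{\rm II}&\le(1+\epsilon)\sigma_0^2+C\epsilon^{-12}\,\frac{M^3L}{D}.\label{eq:mse2}
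\end{align}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:mse}.\end{IEEEproof}

The interference term in \cite{shi} is linear in $P$ and does not improve with the length of the block. Here it is polylogarithmic in $P$ and vanishes as the block grows.

\subsection{Fundamental Limit}
\begin{theorem}\label{th:conv}
Let $M\ge2$, let $K,N,T,D$ be any positive integers, and suppose that $P\ge\Xi^{100}$, where $\Xi=MNT(2+\sum_k\alpha_k)$. Each class contains jammers, with symbols that are independent and identically distributed over time and independent of everything else, for which the following holds. For every scheme, the law of all that the PS observes is within total variation distance $\delta$ of a law that does not depend on the gradients, where
\begin{align}\label{eq:delta}
\delta=\frac{CT}{(M\log P)^3}\quad\text{(arbitrary jammers)},\qquad
\delta=\frac{CT}{M^3\log P}\quad\text{(Gaussian jammers)}.
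\end{align}
In particular, the channel-averaged MSE is at least $1-2\delta$ for one of the two inputs $\mb g_1=\dots=\mb g_K=\pm(1,\dots,1)^T$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:conv}.\end{IEEEproof}

Under the hypothesis of Theorem~\ref{th:conv} we have $L\le2\log P$. The block lengths in Theorems~\ref{th:mse} and~\ref{th:conv} therefore agree up to constant factors.

\begin{corollary}\label{cor:margin}
There are absolute constants $c,C$ such that, if $M\ge2$, $N\ge CKM$, and $\bar\sigma\log T\le1$, then
\begin{align}
\log P^\star_{\rm A}&=\Theta\big(T^{1/3}/M\big)&&\text{whenever }\log\Xi\le cT^{1/3}/M,\\
\log P^\star_{\rm G}&=\Theta\big(T/M^3\big)&&\text{whenever }\log\Xi\le cT/M^3.
\end{align}
The implied constants are absolute.
\end{corollary}
\begin{IEEEproof}
Let $x$ be $T^{1/3}/M$ or $T/M^3$, according to the class. Since $\log\Xi\ge1$, a small $c$ forces $T$ to be large. Apply Theorem~\ref{th:mse} with $\epsilon=1/20$ and $D=\lfloor T/2\rfloor$, which uses at most $T$ slots. Outside $\mathcal E$ the MSE is at most $4$. If $\log P\le cx$, then $L\le2cx$, so the averaged MSE is at most $4e^{-20}+2/\log^2T+Cc\le1/2$. If $\log P\ge Cx$, then Theorem~\ref{th:conv} applies with $\delta<1/4$.
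\end{IEEEproof}

\begin{remark}[Impact of the number of jammers]
The power of many superposed jammers fluctuates little as the RIS changes. As a result, deepening a null by a constant factor in one direction takes order $M^2$ slots. In the converse, half of the jammers are much stronger than the rest. The PS must null the strong half in about $M/2$ independent directions before it can cancel the weak half, which gives the third factor of $M$.
\end{remark}

\begin{remark}[Impact of the jamming strategy]
The jammers can scale their symbols by a common random amplitude whose logarithm is spread over a range of order $\log P$. This divides the information in each measurement by order $\log^2P$. By Theorem~\ref{th:mse}, knowing the channels and adapting to the PS can lengthen the search by at most a further constant factor.
\end{remark}

\begin{remark}[Phase-only surfaces]\label{rem:phase}
The converse covers phase-only surfaces, since they are a special case. The schemes use amplitude control. Every point of the unit disc is the mean of two unimodular numbers, so a phase-only RIS that switches in the middle of each slot can run them if the incident waveforms are constant over a slot. Without such an assumption we do not prove achievability for phase-only surfaces.
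\end{remark}

\subsection{Convergence Analysis of AirFL}
We identify $\mathbb{C}^D$ with $\mathbb{R}^{2D}$, draw the channels independently in each round, and make two standard assumptions.

\emph{Assumption 1}: $F$ is bounded below and has an $L_F$-Lipschitz gradient.

\emph{Assumption 2}: Given the model, the $\mb g_k$ are independent and unbiased, with variance at most $\chi^2$.

\begin{corollary}
Under the conditions of Theorem~\ref{th:mse}, run Scheme I for $R$ rounds with $\mb w_{i+1}=\mb w_i-\hat{\mb g}/L_F$. Against arbitrary jammers,
\begin{align}
\frac1{RD}\sum_{i=0}^{R-1}\E\|\nabla F(\mb w_i)\|^2\le\frac{2L_F(F(\mb w_0)-\inf F)}{RD}+\frac{2\chi^2}{KD}+4\bar\sigma^2+8e^{-M/\epsilon}+\frac{C(ML)^3}{\epsilon^{12}D}.
\end{align}
\end{corollary}
\begin{IEEEproof}
Assumption 1 gives $2L_F(F(\mb w_{i+1})-F(\mb w_i))\le\|\hat{\mb g}-\nabla F(\mb w_i)\|^2-\|\nabla F(\mb w_i)\|^2$. The first term on the right has mean at most $2\chi^2/K+2D\,\mathrm{MSE}$. Sum over $i$, using \eqref{eq:mse1} on $\mathcal E$ and $\mathrm{MSE}\le4$ outside it.
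\end{IEEEproof}

The convergence bound of \cite{shi} tends to zero with the number of rounds, but grows linearly in $P$. Ours grows polylogarithmically in $P$. It has a floor, since clipping to the unit disc gives up exact unbiasedness.

\section{Conclusion}
We have determined, up to constant factors, how long an RIS-aided server with one RF chain needs to defeat strong jammers with unknown channels. The time is $(M\log P)^3$ slots for arbitrary jammers and $M^3\log P$ slots for Gaussian jammers. In much longer blocks, aggregation is essentially as accurate as without interference. In much shorter blocks, no scheme conveys anything.

These are scaling laws, and the constants in our proofs are far too large for direct use in design. Sharp constants remain open, as do a converse for a single jammer and achievability with one phase-only configuration per slot.

\appendices
\section{Preliminary Lemmas}
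The first two lemmas are standard. Lemma~\ref{le:kashin} is a form of Kashin's representation; see \cite{lv}.

\begin{lemma}\label{le:kashin}
Let $\mb G\in\mathbb{C}^{m\times n}$ be standard Gaussian with $n\ge1000m$. With probability at least $1-2e^{-n/200}$, the set $\{\mb G\mb z:\|\mb z\|_\infty\le1\}$ contains the centered Euclidean ball of radius $n/3$.
\end{lemma}
\begin{IEEEproof}
The set is convex with support function $\|\mb G^H\mb u\|_1$. For a unit vector $\mb u$, this is a $\sqrt n$-Lipschitz function of a standard Gaussian vector and has mean $\sqrt\pi n/2$. It therefore lies in $[0.78n,0.99n]$ with probability at least $1-2e^{-n/100}$. Take a union bound over a $1/4$-net of the sphere with at most $9^{2m}\le e^{n/200}$ points. The maximum over the sphere is then at most $\frac43\cdot0.99n=1.32n$, and the minimum is at least $0.78n-0.33n\ge n/3$.
\end{IEEEproof}

\begin{lemma}\label{le:elem}
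\emph{(a)} If $Y\sim\CN(m,s^2)$, then $\E|Y|^{2q}\le q!\,(\E|Y|^2)^q$ for every integer $q\ge1$. A finite sum $X$ of squared moduli of such variables, independent or not, satisfies $\E X^2\le2(\E X)^2$.

\emph{(b)} If $X\ge0$ and $\E X^2\le4(\E X)^2$, then $\Pr\{\E X/2\le X\le32\,\E X\}\ge1/32$.

\emph{(c)} $\mathrm{TV}\big(\CN(m,Q),\CN(0,Q')\big)\le\big(2|\sqrt Q-\sqrt{Q'}|+|m|\big)/\sqrt{Q'}$.
\end{lemma}
\begin{IEEEproof}
For (a), use $\E|Y|^{2q}=\sum_i\binom qi\frac{q!}{(q-i)!}s^{2i}|m|^{2(q-i)}$ and then Minkowski's inequality. For (b), subtract Markov's bound $1/32$ from the Paley--Zygmund bound $1/16$. For (c), let $x^2$ be the ratio of the smaller to the larger of $Q,Q'$. At equal means, the wider density is at least $x^2$ times the narrower one, so changing the variance costs at most $1-x^2\le2(1-x)$. Changing the mean at variance $Q'$ costs at most $|m|/\sqrt{Q'}$ by Pinsker's inequality.
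\end{IEEEproof}

The next lemma is the core of the converse. It limits the volume of the directions in which an observer can expect a small response.

\begin{lemma}\label{le:info}
Let $\mb A\in\mathbb{C}^{m\times N}$ be standard Gaussian, $m\ge2$, and let $\F_0$ be a $\sigma$-field independent of $\mb A$. At step $t$, an $\F_{t-1}$-measurable unit vector $\mb u_t$ is chosen. Side information is drawn, conditionally independent of $\mb A$ given $\F_{t-1}$, and together with $\F_{t-1}$ it determines a number $c_t>0$. Then
\begin{align}
O_t=\log(\|\mb A\mb u_t\|^2+c_t)+X_t
\end{align}
is observed. The variable $X_t$ is independent of $\mb A$ and of all that precedes it. Its density $f$ is positive and continuously differentiable, $f$ and $f'$ are bounded, and $\int(f')^2/f\le\iota$. Let $\F_t$ be generated by $\F_{t-1}$, the side information, and $O_t$. Put $w_t=\E[\|\mb A\mb u_t\|^{-2}\mid\F_{t-1}]$. Then
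\begin{align}\label{eq:info}
\E\log\det\Big(\mb I+\frac{\iota}{2m}\sum_{t=1}^Tw_t\mb u_t\mb u_t^H\Big)\le\frac{2\iota T}{(m-1)^2}.
\end{align}
\end{lemma}
\begin{IEEEproof}
Write $\E_t=\E[\,\cdot\mid\F_t]$. The posterior density of $\mb A$ given $\F_t$ is proportional to
\begin{align*}
e^{-\|\mb A\|_F^2}\prod_{s\le t}f\big(O_s-\log(\|\mb A\mb u_s\|^2+c_s)\big).
\end{align*}
The derivative of its logarithm with respect to the conjugate $\bar{\mb A}$ is $\mb Z_t-\mb A$, where
\begin{align*}
\mb Z_t=-\sum_{s\le t}\frac{f'(X_s)}{f(X_s)}\,\frac{\mb A\mb u_s\mb u_s^H}{\|\mb A\mb u_s\|^2+c_s}.
\end{align*}
Let $\mb G_t=\E_t[\mb Z_t^H\mb Z_t]$, so that $\mb G_0=\mb 0$. The factor $f'(X_t)/f(X_t)$ has mean zero and variance at most $\iota$, and is independent of $\mb A$ and the past. Hence
\begin{align}\label{eq:growth}
\E_{t-1}\mb G_t\preceq\mb G_{t-1}+\iota w_t\mb u_t\mb u_t^H.
\end{align}

The posterior density and its gradient have Gaussian decay. For $\mb x\in\mathbb{C}^N$ and a smooth Lipschitz map $\bm\varphi$ with values in $\mathbb{C}^m$, integration by parts therefore gives
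\begin{align}\label{eq:ibp}
\E_t\big[\bm\varphi(\mb A)^H(\mb Z_t-\mb A)\mb x\big]=-\E_t\sum_{i,n}x_n\frac{\partial\bar\varphi_i}{\partial\bar A_{in}}.
\end{align}
For $\bm\varphi=\mb A\mb x$, the right side is $-m\|\mb x\|^2$. Expanding $\|\mb Z_t\mb x\|^2=\|(\mb Z_t-\mb A)\mb x+\mb A\mb x\|^2$ then yields
\begin{align}\label{eq:score}
\E_t\|(\mb Z_t-\mb A)\mb x\|^2\le\mb x^H(2m\mb I+\mb G_t)\mb x.
\end{align}
Next let $\mb u^H\mb x=1$, $h>0$, and $\bm\varphi=\mb A\mb u/Q$ with $Q=\|\mb A\mb u\|^2+h$. The sum in \eqref{eq:ibp} equals $m/Q-\|\mb A\mb u\|^2/Q^2\ge(m-1)/Q$, and $\|\bm\varphi\|^2\le1/Q$. Apply the Cauchy--Schwarz inequality and \eqref{eq:score}, and let $h\downarrow0$. This gives the Hardy inequality
\begin{align}\label{eq:hardy}
(m-1)^2\,\E_t\|\mb A\mb u\|^{-2}\le\mb x^H(2m\mb I+\mb G_t)\mb x.
\end{align}
By induction, \eqref{eq:growth} and \eqref{eq:hardy} also show that $w_t$ and $\mb G_t$ are integrable.

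Define $\bm\Gamma_t=2m\mb I+\mb G_t+\iota\sum_{s\le t}w_s\mb u_s\mb u_s^H$. Use \eqref{eq:hardy} at time $t-1$ with $\mb u=\mb u_t$ and $\mb x=\bm\Gamma_{t-1}^{-1}\mb u_t/(\mb u_t^H\bm\Gamma_{t-1}^{-1}\mb u_t)$. It gives $w_t\mb u_t^H\bm\Gamma_{t-1}^{-1}\mb u_t\le(m-1)^{-2}$. By \eqref{eq:growth} and the concavity of $\log\det$,
\begin{align*}
\E_{t-1}\log\det\bm\Gamma_t\le\log\det\big(\bm\Gamma_{t-1}+2\iota w_t\mb u_t\mb u_t^H\big)\le\log\det\bm\Gamma_{t-1}+\frac{2\iota}{(m-1)^2}.
\end{align*}
Summing over $t$ proves \eqref{eq:info}, because $\bm\Gamma_0=2m\mb I$ and $\mb G_T\succeq\mb 0$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{pr:null}}\label{app:prop}
Let $\mathcal S=\{n:|h_{p,n}|^2\ge1/2\}$. Each index belongs to $\mathcal S$ with probability $e^{-1/2}>0.6$. By Hoeffding's inequality, $|\mathcal S|\ge N/2$ except with probability $e^{-N/50}$. Assume this from now on.

\emph{1) The gain:} Apply Lemma~\ref{le:kashin} to the columns of $\mb H$ in $\mathcal S$. Except with probability $2e^{-N/400}$, the set $\{\mb H\bm\Phi\bm\theta:\|\bm\theta\|_\infty\le1\}$ contains the ball of radius $N/(6\sqrt2)\ge N/9$. The vector required in \eqref{eq:base} has norm $(\gamma/K)(\sum_k\alpha_k^{-2})^{1/2}$. Thus $\sigma_0\le\bar\sigma$.

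\emph{2) The matrix $\mb U$:} Choose $d$ disjoint subsets of $\mathcal S$ of size $\lfloor N/(2d)\rfloor$. For each subset, take an extreme point $\mb u$ of the compact convex set of vectors supported on it with $\mb H\bm\Phi\mb u=\mb 0$ and $\|\mb u\|_\infty\le1$. At most $K$ entries in the subset have modulus below $1$. Otherwise a nonzero kernel vector would be supported on those entries, and $\mb u$ could move both ways along it. Hence at least $N/(2d)-2K\ge N/(4d)$ entries are unimodular, and $\|\bm\Phi\mb u\|^2\ge N/(8d)$. Scale $\mb u$ down until equality holds. These $d$ vectors are the columns of $\mb U$.

\emph{3) The null:} The columns of $\bm\Phi\mb U$ are orthogonal and independent of $\mb J$. So $\mb J\bm\Phi\mb U=\sqrt{N/(8d)}\,\mb G$ with $\mb G\in\mathbb{C}^{M\times d}$ standard Gaussian. By Lemma~\ref{le:kashin}, except with probability $2e^{-d/200}$, the set $\{a\mb J\bm\Phi\mb U\mb z:\|\mb z\|_\infty\le1/2\}$ contains the ball of squared radius $a^2Nd/288$.

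A standard Gaussian vector of length $m$ has squared norm above $x$ with probability at most $2^me^{-x/2}$. We use this three times. First, $\|\bm\Phi\bm\theta_0\|^2\le\|\mb h_p\|^2\le2N$ except with probability $e^{-0.3N}$. Second, given this, $\|\mb J\bm\Phi\bm\theta_0\|^2\le a^2Nd/288$ except with probability $2^Me^{-a^2d/1152}\le e^{-2M/\epsilon}$. Then $-(1-a)\mb J\bm\Phi\bm\theta_0$ lies in the ball, so $\mb z^\star$ exists. Third, $\|\mb G\|_F^2\le8dN$ except with probability $2^{Md}e^{-4dN}\le e^{-dN}$, which bounds $\|\mb J\bm\Phi\mb U\|_F$.

The exceptional probabilities sum to less than $e^{-M/\epsilon}$.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:null}}\label{app:null}
The potential is $\log p_t(\mb z^\star)$. In the first three steps we consider one update and omit the index $t$.

\emph{1) Projection:} We have $Z(\bm\lambda)\ge e^{-\sum_i\lambda_i/4}\Pr_{p'}\{\|\mb z\|_\infty\le1/2\}$. The strictly concave objective thus tends to $-\infty$ and has a unique maximizer. Its partial derivatives $\int|z_i|^2p^+-1$ are nonpositive there, which proves the moment bound. Its value there is at least its value $0$ at the origin, so $-\log Z(\bm\lambda)\ge\sum_i\lambda_i$. Consequently,
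\begin{align}\label{eq:proj}
\log p^+(\mb z^\star)-\log p'(\mb z^\star)\ge\sum_i\lambda_i(1-|z_i^\star|^2)\ge\frac34\sum_i\lambda_i.
\end{align}
The new precision matrix is $\bm\Lambda'+\operatorname{diag}(\bm\lambda)$. If $\tau=0$, then $p'=p$ and $\bm\lambda=\mb 0$, so nothing changes.

\emph{2) Reweighting:} Put $\bm\delta=\bm\Lambda^{1/2}(\bm\mu-\mb z^\star)$, $\mb b=\eta\ell\bm\xi$, and $\bm\Delta=\eta\ell(\bm\xi\bm\xi^H-\mb I)\succeq-\mb I/2$. In the variable $\bm\zeta=\bm\Lambda^{1/2}(\mb z-\bm\mu)$, the step \eqref{eq:upd} multiplies $p$ by $\exp(-\bm\zeta^H\bm\Delta\bm\zeta-2\Re\,\mb b^H\bm\zeta)$ and normalizes. Evaluating at $\bm\zeta=-\bm\delta$ gives
\begin{align}
\log\frac{p'(\mb z^\star)}{p(\mb z^\star)}&=2\Re\,\mb b^H\bm\delta-\bm\delta^H\bm\Delta\bm\delta+\log\det(\mb I+\bm\Delta)-\mb b^H(\mb I+\bm\Delta)^{-1}\mb b\nonumber\\
&\ge\underbrace{2\Re\,\mb b^H\bm\delta-\bm\delta^H\bm\Delta\bm\delta+\tr\bm\Delta}_{=:\,\eta\Psi}-\eta^2\ell^2(\|\bm\xi\|^4+d).\label{eq:step}
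\end{align}
Here we used $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, the identity $\tr\bm\Delta^2=\eta^2\ell^2(\|\bm\xi\|^4-2\|\bm\xi\|^2+d)$, and $(\mb I+\bm\Delta)^{-1}\preceq2\mb I$.

\emph{3) Expected progress:} In this step, expectations are over $\bm\xi$ and $\nu$ only. Let $\mb q=\bm\Lambda^{-1/2}\mb v$, $m=\mb q^H\bm\delta$, and $s=\|\mb q\|$. Then $Y=m+\mb q^H\bm\xi+\nu$ and $W=|m|^2+s^2$. Define
\begin{align*}
\phi=\E\,e^{-\tau|Y|^2},\qquad\kappa=\frac{\tau}{1+\tau(s^2+\omega^2)}.
\end{align*}
Under the measure reweighted by $e^{-\tau|Y|^2}/\phi$, completing the square shows that $\bm\xi\sim\CN(-\kappa m\mb q,\mb I-\kappa\mb q\mb q^H)$. Therefore
\begin{align}\label{eq:moments}
\E[\ell\bm\xi]=\phi\kappa m\mb q,\qquad\E[\ell(\bm\xi\bm\xi^H-\mb I)]=\phi\kappa(1-\kappa|m|^2)\mb q\mb q^H.
\end{align}
Substituting these in $\Psi$ gives
\begin{align*}
\E\Psi=\phi\kappa\big[2|m|^2+(1-\kappa|m|^2)(s^2-|m|^2)\big]=\phi\kappa\big[W+\kappa|m|^2(|m|^2-s^2)\big]\ge\tfrac34\phi\kappa W,
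\end{align*}
because $|m|^2(|m|^2-s^2)\ge-s^4/4$ and $\kappa s^2\le1$. Jensen's inequality gives $\phi\ge e^{-\tau(W+\omega^2)}$, and also $\kappa\ge\tau e^{-\tau(W+\omega^2)}$. Since $\tau\omega^2\le1$,
\begin{align}\label{eq:first}
\E\Psi\ge\tfrac1{10}\tau We^{-2\tau W}.
\end{align}
Since $\ell\le\min\{1,\tau|Y|^2\}$, the Cauchy--Schwarz inequality and Lemma~\ref{le:elem}(a) give
\begin{align}\label{eq:second}
\E[\ell^2(\|\bm\xi\|^4+d)]\le Cd^2(\E\ell^4)^{1/2}\le Cd^2\min\{1,\tau^2(W^2+\omega^4)\}.
\end{align}
Finally, \eqref{eq:moments} and $\phi\kappa\le1$ imply $\E\tr(\bm\Lambda'-\bm\Lambda)\le\|\mb v\|^2$.

\emph{4) Summation:} All terms above are integrable, by induction on $t$. Indeed, suppose that $\tr\bm\Lambda$ and $\log p(\mb z^\star)$ are integrable. As $\|\bm\delta\|^2\le3d\tr\bm\Lambda$, so are $\tr\bm\Lambda'$ and $\log p'(\mb z^\star)$. Then \eqref{eq:proj} and $\log p^+(\mb z^\star)\le d\log(\tr\bm\Lambda'+\sum_i\lambda_i)$ show that $\sum_i\lambda_i$ and $\log p^+(\mb z^\star)$ are integrable.

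Let $S=\E\sum_{t,i}\lambda_{t,i}$. Step 3 gives $\E\tr\bm\Lambda_{T+1}\le d+TV+S$. By concavity,
\begin{align*}
\E\log\frac{p_{T+1}(\mb z^\star)}{p_1(\mb z^\star)}\le\E\log\det\bm\Lambda_{T+1}+\|\mb z^\star\|^2\le d\log\Big(2+TV+\frac Sd\Big)+\frac d4\le d\log(2+TV)+\frac S2+\frac d4.
\end{align*}
By \eqref{eq:proj}, \eqref{eq:step}, \eqref{eq:first}, and \eqref{eq:second}, the left side is at least
\begin{align*}
\frac34S+\frac\eta{10}\sum_t\E[\tau_tW_te^{-2\tau_tW_t}]-C\eta^2d^2\sum_t\E\min\{1,\tau_t^2(W_t^2+\omega^4)\}.
\end{align*}
Comparing the two bounds and using $S\ge0$ proves \eqref{eq:regret}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:mse}}\label{app:mse}
Fix channels in $\mathcal E$. The MSE never exceeds $4$, so we may assume that $D$ is larger than $d$ and than a suitable absolute constant.

\emph{1) Reduction to Theorem~\ref{th:null}:} Let $\mb v_t^H=(a/\gamma')\mb j_t^T\mb J\bm\Phi\mb U$ and $\sigma_1=1/\gamma'$. Proposition~\ref{pr:null} gives $\|\mb v_t\|\le N\|\mb j_t\|$. It also shows that a probe has the form \eqref{eq:probe} with $\omega=r\sigma_1$, and that in the $i$-th data slot
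\begin{align*}
y_t/\gamma'=g_i+\mb v_t^H(\bm\mu-\mb z^\star)+\sigma_1n_t.
\end{align*}
We have $\sigma_1^2\le(1+\epsilon/2)\sigma_0^2$. From $\sigma_0\log T\le1$ we get $\omega\le1$ and $\omega^4\le C\sigma_0^2$. We may take $V=N^2P$, so that $\log(2+TV)\le CL$.

We analyze the ideal process in which \eqref{eq:probe} is observed even if $\|\mb z\|_\infty>r$. Arbitrary jammers may be taken to fall silent after such an event. Each coordinate of a probe has mean of modulus at most $1$ and variance at most $1$. The real and ideal processes thus differ with probability at most $dT\cdot T^{-3}\le1/T$.

Since $T\le2D$, the number of probe slots has mean and variance at most $\epsilon D/2$. By Chebyshev's inequality, there are fewer than $D$ data slots with probability at most $2/(\epsilon D)$.

For every slot, define $W_t$ from $\mb v_t$ and the current density as in Theorem~\ref{th:null}. Then $|\mb v_t^H(\bm\mu-\mb z^\star)|^2\le W_t$. Projection onto the disc does not increase the distance to $g_i$. Averaged over $n_t$, the squared error in a data slot is thus at most $\min\{4,W_t+\sigma_1^2\}$. Hence
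\begin{align}\label{eq:reduce}
D\cdot\mathrm{MSE}\le\Big(1+\frac\epsilon2\Big)D\sigma_0^2+4\,\mathcal I+\frac C\epsilon,\qquad
\mathcal I=\E\sum_{\text{data slots }t}\min\{1,W_t\}.
\end{align}

\emph{2) Scheme I:} Regard every slot as an update, with $\tau_t=0$ in data slots. Then $\tau_t$ is independent of the past and of $\mb v_t$. Also $W_t\le\frac94d\|\mb v_t\|^2\le\bar P$. For $0\le W\le\bar P$, averaging over $\tau$ gives
\begin{align*}
\E[\tau We^{-2\tau W}]=\rho\,\frac{e^{-2W/\bar P}-e^{-2W}}{2\log\bar P}\ge\rho\,\frac{e^{-2}(1-e^{-W})}{2\log\bar P}\ge\frac{c\rho}L\min\{1,W\}.
\end{align*}
Moreover, $\E\min\{1,\tau^2(W^2+\omega^4)\}\le\rho(\min\{1,W\}+\omega^4)$. Put $\mathcal I_1=\sum_{t\le T}\E\min\{1,W_t\}\ge\mathcal I$. Then \eqref{eq:regret} gives
\begin{align*}
\mathcal I_1\le\frac{CdL^2}{\rho\eta}+C\eta d^2L(\mathcal I_1+T\omega^4).
\end{align*}
Here $\eta d^2L=c_0\epsilon^2$. For small $c_0$ we conclude that $\mathcal I\le Cd^3L^3/\epsilon^3+\epsilon D\sigma_0^2/8$. With \eqref{eq:par} and \eqref{eq:reduce}, this proves \eqref{eq:mse1}.

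\emph{3) Scheme II:} Divide time into cycles, each ending with an update. Continue the ideal process beyond the block, and consider the first $T$ cycles, which cover the block. Condition on the past at the start of a cycle. The density is fixed during the cycle. Let $\bar W$ be the mean of $W_t$ over the jamming symbol.

In the updating slot, $W$ is a sum of squared moduli of Gaussian variables, so $\E W^2\le2\bar W^2$ by Lemma~\ref{le:elem}(a). Given the reference probe, $Y'$ is centered Gaussian, and its variance $Q$ is again such a sum. Therefore
\begin{align*}
\E|Y'|^2=\bar W+\omega^2,\qquad\E|Y'|^4=2\E Q^2\le4(\bar W+\omega^2)^2.
\end{align*}
The variables $W$ and $Y'$ are conditionally independent. By Lemma~\ref{le:elem}(b), with probability at least $2^{-10}$,
\begin{align*}
\frac{\bar W}2\le W\le32\bar W\qquad\text{and}\qquad\frac1{33(1+\bar W)}\le\tau\le\frac2{1+\bar W}.
\end{align*}
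It follows that $\E[\tau We^{-2\tau W}]\ge c\min\{1,\bar W\}$. Jensen's inequality gives $\E\min\{1,W\}\le\min\{1,\bar W\}$.

Let $\mathcal I_2$ be the expected sum of $\min\{1,\bar W\}$ over the $T$ cycles. Then \eqref{eq:regret} gives
\begin{align*}
\mathcal I_2\le\frac{CdL}\eta+C\eta d^2(\mathcal I_2+T\omega^4),\qquad\eta d^2=c_0\epsilon^2.
\end{align*}
A cycle contains at most $2/\rho$ data slots on average, and the slot labels are independent of the jamming symbols. For small $c_0$ we obtain $\mathcal I\le2\mathcal I_2/\rho\le Cd^3L/\epsilon^3+\epsilon D\sigma_0^2/8$. With \eqref{eq:reduce}, this proves \eqref{eq:mse2}.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}

\emph{1) The jammers:} Let $M_1=\max\{2,\lceil M/2\rceil\}$ and $M_2=M-M_1$. Then $M_1-1\ge M/4$ and $M_2+1\ge M/2$. Let $\mb A$ consist of the first $M_1$ rows of $\mb J$ and $\mb B$ of the other $M_2$ rows. Terms involving $\mb B$ are zero if $M_2=0$. Put $\beta=P^{-1/8}$. To form $\mb j_t$, draw a standard Gaussian vector, multiply its last $M_2$ entries by $\beta$, and multiply the whole vector by $e^{\varrho_t/2}$.

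For the Gaussian class take $\varrho_t=\frac12\log P$, so that $\tr\bm\Sigma\le M\sqrt P\le P$. For the arbitrary class draw the $\varrho_t$ independently, with density proportional to $\sin^2(4\pi x/\log P)$ on $[\frac12\log P,\frac34\log P]$. These jammers send $\mb 0$ if the symbol would violate the power constraint. By Markov's inequality, ignoring this truncation costs at most $TMP^{-1/4}$ in total variation.

Let $X_t=\varrho_t+\log|\zeta_t|^2$ with an independent $\zeta_t\sim\CN(0,1)$. The density of $\log|\zeta_t|^2$ is $\exp(x-e^x)$, whose Fisher information is $1$. The $\sin^2$ density has Fisher information $64\pi^2/\log^2P$, and convolution does not increase Fisher information. Thus $X_t$ meets the conditions of Lemma~\ref{le:info}, with $\iota=1$ in the Gaussian case and $\iota=64\pi^2/\log^2P$ in the arbitrary case.

\emph{2) A surrogate experiment:} Write $\bm\Phi\bm\theta_t=\|\bm\Phi\bm\theta_t\|\,\mb u_t$ with $\|\mb u_t\|=1$. We give the PS the noiseless value $\tilde y_t=(\mb s_t^T\mb H+\mb j_t^T\mb J)\mb u_t$. It can reproduce $y_t$ by scaling and adding noise of its own. Given the past, the channels, $\mb s_t$, and $\varrho_t$,
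\begin{align*}
\tilde y_t\sim\CN(m_t,e^{\varrho_t}Q_t),\qquad Q_t=\|\mb A\mb u_t\|^2+\beta^2\|\mb B\mb u_t\|^2.
\end{align*}
Here $|m_t|\le S:=\sum_k\alpha_k\|\mb h_k\|$, where $\mb h_k$ is row $k$ of $\mb H$, and $\E S\le\sqrt N\sum_k\alpha_k$.

In the surrogate experiment the PS follows the same rule, but receives
\begin{align*}
\tilde y_t\sim\CN(0,e^{\varrho_t}Q'_t),\qquad Q'_t=\|\mb A\mb u_t\|^2+\beta^2\|\mb B\bm\Pi_t\mb u_t\|^2+P^{-1/2}.
\end{align*}
The matrix $\bm\Pi_t$ is the orthogonal projection onto a subspace $\mathcal V_t$, defined recursively from $\mathcal V_0=\{\mb 0\}$ as follows. Let $\F_t$ be generated by $\mb h_p$, $\mb H$, all the randomness of the PS including the key, and $\tilde y_s$ and $\mb B\bm\Pi_s$ for $s\le t$. Put $w_t=\E[\|\mb A\mb u_t\|^{-2}\mid\F_{t-1}]$. Call slot $t$ \emph{novel} if
\begin{align}\label{eq:novel}
w_t\,\|(\mb I-\bm\Pi_{t-1})\mb u_t\|^2>1/\beta.
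\end{align}
In that case set $\mathcal V_t=\mathcal V_{t-1}+\operatorname{span}\{\mb u_t\}$, and otherwise set $\mathcal V_t=\mathcal V_{t-1}$. Note that $\bm\Pi_t$ is $\F_{t-1}$-measurable. The surrogate experiment does not involve the gradients. All probabilities below refer to it.

The $i$-th novel slot adds a vector $\mb e_i$ to an orthonormal basis, and $\mb e_i$ is determined before $\mb B\mb e_i$ is read. The experiment uses $\mb B$ only through these products. By unitary invariance and induction, each $\mb B\mb e_i$ is standard Gaussian and independent of $\mb A$ and the past. For the same reason, given $\mb A$ and $\F_{t-1}$, the restriction of $\mb B$ to $\mathcal V_{t-1}^\perp$ is still standard Gaussian.

\emph{3) Few slots are novel:} Apply Lemma~\ref{le:info} with $m=M_1$, $O_t=\log|\tilde y_t|^2$, and $c_t=Q'_t-\|\mb A\mb u_t\|^2$. The side information consists of any newly read $\mb B\mb e_i$ and the phase of $\tilde y_t$, which is uniform and independent of everything else.

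Let $n$ be the number of novel slots. The determinant in \eqref{eq:info} is at least the Gram determinant of the vectors $\sqrt{\iota w_t/(2M_1)}\,\mb u_t$ over the novel slots. By \eqref{eq:novel}, this equals
\begin{align*}
\prod_{t\text{ novel}}\frac{\iota w_t}{2M_1}\|(\mb I-\bm\Pi_{t-1})\mb u_t\|^2\ge\Big(\frac{\iota}{2M_1\beta}\Big)^n\ge P^{n/16},
\end{align*}
where the last step uses $M_1\le P^{1/100}$ and $P\ge4^{100}$. Markov's inequality now gives
\begin{align}\label{eq:few}
\Pr\{n>M_2\}\le\frac{32\,\iota T}{(M_1-1)^2(M_2+1)\log P}\le\frac{C\iota T}{M^3\log P}.
\end{align}

\emph{4) The weak jammers are not nulled:} Let $\mathcal G_t$ be the event that $\|\mb B\mb x\|^2\ge\beta\|\mb x\|^2$ for all $\mb x\in\mathcal V_t$. These events decrease with $t$, and $\mathcal G_T$ holds trivially if $n=0$. If $M_2\ge1$, take the first $M_2$ vectors $\mb B\mb e_i$, adding independent standard Gaussian vectors if $n<M_2$. They form a square standard Gaussian matrix. If its least singular value is below $\sqrt\beta$, some column is within squared distance $M_2\beta$ of the span of the others. Each such squared distance is exponential with mean $1$, so this has probability at most $M_2^2\beta$. Hence, for every $M_2\ge0$,
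\begin{align}\label{eq:good}
\Pr(\mathcal G_T^c)\le\Pr\{n>M_2\}+M^2P^{-1/8}.
\end{align}

\emph{5) Coupling:} Run the two experiments with the same channels, the same $\varrho_t$, and the same PS randomness. While their outputs agree, couple the next outputs maximally. By the triangle inequality, $|\sqrt{Q_t}-\sqrt{Q'_t}|\le\beta\|\mb B(\mb I-\bm\Pi_t)\mb u_t\|+P^{-1/4}$. Also $e^{\varrho_t/2}\ge P^{1/4}$. By Lemma~\ref{le:elem}(c), the conditional probability of a first disagreement in slot $t$ is at most
\begin{align}\label{eq:couple}
\frac{2\beta\|\mb B(\mb I-\bm\Pi_t)\mb u_t\|}{\|\mb A\mb u_t\|}+\frac{(S+2)P^{-1/4}}{\sqrt{Q'_t}}.
\end{align}
The event $\mathcal G_t$ is determined before $\tilde y_t$ is drawn. So the probability of any disagreement is at most $\Pr(\mathcal G_T^c)$ plus the sum over $t$ of the expectation of \eqref{eq:couple} on $\mathcal G_t$.

The first term of \eqref{eq:couple} is zero in a novel slot. In any other slot, its second moment given $\F_{t-1}$ is $4\beta^2M_2w_t\|(\mb I-\bm\Pi_{t-1})\mb u_t\|^2\le4M\beta$. Its mean is thus at most $2\sqrt MP^{-1/16}$.

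For the second term there are two cases, and $\F_{t-1}$ determines which one holds. If $\|\bm\Pi_t\mb u_t\|\ge1/2$, then on $\mathcal G_t$ we have $1/\sqrt{Q'_t}\le2\beta^{-3/2}=2P^{3/16}$. If $\|\bm\Pi_t\mb u_t\|<1/2$, the slot is not novel, so $w_t\le4/(3\beta)$ and $\E[1/\sqrt{Q'_t}\mid\F_{t-1}]\le\sqrt{w_t}\le2P^{1/16}$. As $S$ is $\F_0$-measurable, the second term has expectation at most $2(\E S+2)P^{-1/16}$ on $\mathcal G_t$.

Together with \eqref{eq:few}, \eqref{eq:good}, and the truncation in Step 1, this bounds the total variation distance by
\begin{align*}
\frac{C\iota T}{M^3\log P}+M^2P^{-1/8}+TMP^{-1/4}+2T\big(\sqrt M+\E S+2\big)P^{-1/16}.
\end{align*}
Since $\Xi\le P^{1/100}$, the last three terms are at most $CP^{1/100-1/16}$. Since $M^3\le P^{3/100}$, this is at most $C/(M\log P)^3$. Inserting the two values of $\iota$ proves \eqref{eq:delta}.

Finally, let $\mb 1=(1,\dots,1)^T$. The laws of $\hat{\mb g}$ under the inputs $\pm\mb 1$ have common mass at least $1-2\delta$. Since $\|\hat{\mb g}-\mb 1\|^2+\|\hat{\mb g}+\mb 1\|^2\ge2D$, the average of the two MSEs is at least $1-2\delta$.\hfill$\blacksquare$

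\end{document}
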